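# Universal exponents and prefactors of anisotropic fluctuations in a sheared flow model with pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments in sheared turbulence suggest that anisotropic scaling exponents are universal while their prefactors are not. We prove a stronger statement for the second-order statistics of the linear pressure model with a uniform mean shear of arbitrary intensity. The leading anisotropic term has Lumley's exponent $4/3$ and an explicit universal prefactor. Below order $r^2$, the only further anisotropic term is one zero mode, with exponent $\zeta\simeq1.35$. The two powers nearly cancel, which can produce apparent exponents close to the measured value $1.2$. No SO(3) sector is neglected.

## I. Introduction

Turbulent flows are driven anisotropically, and the small scales lose memory of this only gradually. The rate of the loss is quantified by decomposing correlation functions into sectors $j$ of the rotation group [1]. A structure function of order $n$ is expected to scale in sector $j$ with an exponent $\xi_j(n)$, where $j=0$ is the isotropic sector.

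Jacob, Biferale, Iuso and Casciola [2] measured $S_{12}=\langle\delta v_1\delta v_2\rangle$ at spanwise separations in a homogeneous shear flow and in a boundary layer. One exponent, $\xi_2(2)=1.2\pm0.07$, described both flows at all the shear intensities considered. Orders four and six behaved likewise. They concluded in favour of "exponent-only" universality, in which flows share exponents but not prefactors. Later measurements [3] and simulations [4] also support universal exponents.

Two difficulties remain. Such measurements cannot separate $j=2$ from the higher sectors, which must be neglected. Moreover, the values $1.05$–$1.22$ collected in [2] lie below Lumley's prediction $4/3$ [5].

Theory offers two competing pictures. In the first, the small scales respond linearly to the mean shear, with exponent $4/3$ and universal constants [5–7]. Its extension to higher sectors gives $(j+2)/3$ [8]. These are dimensional or closure arguments, and the closure of [7] is markedly sensitive to the large scales.

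In the second picture, anisotropy is carried by zero modes with flow-dependent amplitudes. The standard test case is the linear pressure model [9,10], treated by Mellin transform in [11]. Its $j=2$ exponent was reported as $1.25226$, and its exponents were taken as evidence against the dimensional predictions [12]. In [9–11] anisotropy enters through the forcing alone, so the sectors decouple and the shear response is absent. A mean shear has been added to the passive scalar model [13], which has neither pressure nor shear stress.

The aim of this paper is to decide between the two pictures in the linear pressure model with a mean velocity gradient, which couples all the sectors. We show that the prefactor of the leading term is universal, as well as its exponent. We bound the total contribution of the sectors $j\ge3$, and we find a mechanism for apparent exponents below $4/3$. The results concern this model at second order; they are not theorems about the Navier–Stokes equations.

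Section II describes the model. Section III states and proves the results, and Sec. IV contains the conclusions.

## II. Model set-up

### A. Homogeneous shear flow

The fluctuating field $\mathbf v$ obeys

$$
\partial_t\mathbf v+(\mathbf u+\mathbf U)\cdot\nabla\mathbf v+\mathbf v\cdot\nabla\mathbf U+\nabla p=\nu\Delta\mathbf v-\gamma\mathbf v+\mathbf f,\qquad\nabla\cdot\mathbf v=0. \tag{1}
$$

The mean flow is $\mathbf U=A\mathbf x$, with $A$ constant and traceless, and its strain is $E=(A+A^T)/2$. In simple shear the only nonzero entry is $A_{12}=S$.

Equation (1) keeps the pressure and the mean-flow terms of the Navier–Stokes equations. Self-advection is replaced by Stratonovich advection by an incompressible Gaussian field $\mathbf u$, with

$$
\langle\delta\mathbf u(\mathbf r,t)\,\delta\mathbf u(\mathbf r,0)\rangle=2d(\mathbf r)\delta(t),\qquad d(\mathbf r)=2^{2/3}Dr^{4/3}\left(\tfrac53I-\tfrac23\hat{\mathbf r}\hat{\mathbf r}\right). \tag{2}
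$$

The power $4/3$ gives $\mathbf v$ Kolmogorov scaling. The force is homogeneous, white in time and possibly anisotropic or zero. Its spectrum $F$ is bounded and compactly supported. The real constant $\gamma$ is a drag. An unforced state without drag whose energy grows as $e^{2\gamma t}$ obeys the same spectral equation.

Let $R(\mathbf r)=\int e^{i\mathbf k\cdot\mathbf r}\Phi(\mathbf k)\,d\mathbf k$ be the symmetric part of the velocity correlation. The structure tensor is $\mathbf S(\mathbf r)=2[R(0)-R(\mathbf r)]$. Write $P=I-\hat{\mathbf k}\hat{\mathbf k}$. For $\nu\to0$ the stationary spectrum satisfies the exact equation

$$
(L+B-2\gamma)\Phi+F=0, \tag{3}
$$

where

$$
L\Phi(\mathbf k)=P\Big[\int w\,\big(\Phi(\mathbf p)-\Phi(\mathbf k)\big)d\mathbf p\Big]P+\tfrac12\Phi(\mathbf k)\int w\sin^2\theta\,d\mathbf p, \tag{4}
$$

$$
B\Phi=P\big[(A^T\mathbf k)\cdot\nabla_{\mathbf k}\Phi-A\Phi-\Phi A^T\big]P. \tag{5}
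$$

Here $w=D_0|\mathbf k\times\mathbf p|^2|\mathbf k-\mathbf p|^{-19/3}$, $\theta$ is the angle between $\mathbf k$ and $\mathbf p$, and a principal value is taken at $\mathbf p=\mathbf k$. The constant $D_0$ is fixed by $d(\mathbf r)=D_0\int(1-\cos\mathbf k\cdot\mathbf r)Pk^{-13/3}d\mathbf k$.

The symmetric operator $L$ is that of Eq. (2.16) in [10]. The operator $B$ is the usual rapid-distortion operator.

### B. Stationary states

A *stationary state* is an even measure $\Phi$, with values in the nonnegative symmetric transverse matrices, with two properties:

- It solves (3) against smooth transverse test fields compactly supported in $\mathbf k\neq0$.
- It has finite energy and integral scale: $\int(1+k^{-1})\operatorname{tr}\Phi<\infty$.

No scaling or uniqueness is assumed. The net power supplied to the cascade is

$$
\epsilon=\tfrac12\int\operatorname{tr}F-\operatorname{tr}[ER(0)]-\gamma\operatorname{tr}R(0). \tag{6}
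$$

We need one elementary estimate. For $-1\le s\le0$,

$$
|\nabla^i\Theta|\le k^{s-i}\quad(i=0,1,2)\quad\Longrightarrow\quad|L\Theta|\le Ck^{s+2/3}. \tag{7}
$$

Indeed, $w=D_0|\mathbf k\times\mathbf q|^2q^{-19/3}$ is even in $\mathbf q=\mathbf p-\mathbf k$. A second-order Taylor expansion therefore handles $q<k/2$, and a direct bound handles $q>k/2$.

Stationary states exist for every $A$ and $F$ when $2\gamma>3\|E\|$. To see this, replace $w$ by $w\,\chi(k/N)\chi(p/N)1_{q>1/N}$, with $\chi$ a smooth cutoff. The resulting operator $L_N$ is bounded, and is a positive gain term minus a scalar loss term. The flow generated by $B$ also preserves positivity. Thus $L_N+B$ generates a positive semigroup on $L^1(Vd\mathbf k)$, where $V=1+a/k$ and $a>0$.

We have $L_NP=0$, and the proof of (7) gives $L_N(P/k)\le Ck^{-1/3}P$ uniformly in $N$. Since $ak^{-1/3}\le a^{2/3}V$, the norm $\int V\operatorname{tr}\Phi$ grows at a rate at most $3\|E\|+Ca^{2/3}$. This is below $2\gamma$ for small $a$, so

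$$
\Phi_N=\int_0^\infty e^{-2\gamma t}e^{t(L_N+B)}F\,dt
$$

is bounded in that norm. For a test field, $L_N\Theta\to L\Theta$ uniformly, and $L\Theta$ vanishes at $k=0$ and $k=\infty$. Any vague limit of $\Phi_N$ is therefore a stationary state.

### C. Action on power laws

The Fourier transform maps $k^{-3-z}Y_\ell(\hat{\mathbf k})$ to $c_\ell(z)r^zY_\ell(\hat{\mathbf r})$, where $Y_\ell$ is a spherical harmonic and

$$
c_\ell(z)=i^\ell\pi^{3/2}2^{-z}\,\frac{\Gamma(\frac{\ell-z}2)}{\Gamma(\frac{\ell+3+z}2)}. \tag{8}
$$

Set $y=z(z+\frac73)$ and $G(x)=\Gamma(x)/\Gamma(x+\frac13)$, and define

$$
g_\ell(z)=G\big(\tfrac{\ell-z}2\big)\,G\big(\tfrac{\ell+7/3+z}2\big),\qquad n_\ell(z)=\big[\tfrac53\ell(\ell+1)-y\big]g_\ell(z). \tag{9}
$$

The bracket in (4) is the Fourier image of $d:\nabla\nabla$. This operator maps $r^zY_\ell$ to $2^{2/3}D[y-\frac53\ell(\ell+1)]r^{z-2/3}Y_\ell$. Combining this with (8), and using the invariance of (9) under $z\to-\frac73-z$, we find that the bracket maps

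$$
k^{z-2/3}Y_\ell\ \longmapsto\ -Dn_\ell(z)k^zY_\ell .
$$

For $-\frac13<\operatorname{Re}z<0$ all the functions involved are locally integrable. The identity extends analytically to $-\frac73<\operatorname{Re}z<2$.

The case $\ell=2$, $z=\frac23$ evaluates the last term of (4) as $D\mu k^{2/3}\Phi$, with

$$
\mu=\tfrac13n_2(\tfrac23)=\frac{8\,\Gamma(2/3)\Gamma(5/2)}{3\,\Gamma(17/6)}\simeq2.7835 .
$$

Let $\Pi_\ell$ project each Cartesian component onto harmonics of degree $\ell$, and put $N_\ell=n_\ell-\mu$. For a transverse field $T(\hat{\mathbf k})$ we obtain

$$
L[k^{z-2/3}T]=-Dk^z\mathcal N(z)T,\qquad\mathcal N(z)T=\sum_\ell N_\ell(z)\,P(\Pi_\ell T)P. \tag{10}
$$

Finally, define $B(z)$ by $B[k^{-3-z}T]=k^{-3-z}B(z)T$.

## III. Results

Even, symmetric, transverse fields on the sphere split into SO(3) sectors $H_j$ [1]. The sector $H_j$ contains only even degrees $\ell$ with $|\ell-j|\le2$. The sector $H_0$ is spanned by $P$, and $H_1$ is trivial. Each even $j\ge2$ occurs twice. In particular, $H_2$ is spanned by the fields

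$$
\varphi=\alpha\,(\hat{\mathbf k}\cdot b\hat{\mathbf k})P+\beta\,PbP, \tag{11}
$$

with $b$ symmetric and traceless.

The operator $\mathcal N$ preserves sectors, and we write $\mathcal N_j$ for its restriction to $H_j$. The operator $B(z)$ changes $j$ by at most two, and its $L^2$ norm on $H_j$ is at most $C(1+j+|z|)$.

Below, "universal" means independent of $A$, $F$, $\gamma$, $D$ and the choice of stationary state. All decimals are values of explicit Gamma-function expressions.

**Result 1.** *There is a universal exponent $\zeta\simeq1.350$, with $1.34<\zeta<1.36$, such that the following holds. Every nonzero stationary state has $\epsilon>0$. For every $\eta>0$, as $r\to0$ and uniformly in direction,*

$$
\mathbf S(\mathbf r)=\frac\epsilon D\,r^{2/3}I_0(\hat{\mathbf r})+\frac\epsilon{D^2}\,r^{4/3}\big[\gamma I_1(\hat{\mathbf r})+\Lambda(\hat{\mathbf r};E)\big]+r^\zeta Z(\hat{\mathbf r};b)+O(r^{2-\eta}). \tag{12}
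$$

*The tensors $I_0,I_1$ are universal and isotropic. The maps $\Lambda,Z$ are universal, linear and injective, with values in the sector $j=2$. The symmetric traceless tensor $b$ depends on the flow.*

*In simple shear with $S\ne0$, the observable of [2] is*

$$
S_{12}(r_3)=-K\,\frac{\epsilon S}{D^2}\,r_3^{4/3}\big(1-\lambda r_3^{\delta}\big)+O(r_3^{2-\eta}), \tag{13}
$$

*where $K\simeq2.145$ and $\delta=\zeta-\frac43\simeq0.0164$ are universal, and $\lambda$ depends on the flow.*

**Result 2.** *Fix $S\neq0$ and $\gamma>3|S|/4$. Let $F=k_f^{-3}F_1(\mathbf k/k_f)$, with $F_1\ne0$ isotropic and scaled so that $\int k^\delta\operatorname{tr}F_1=\int\operatorname{tr}F_1$. In the weak-shear limit $k_f\to\infty$, we have $\lambda/k_f^\delta\to\lambda_0\simeq0.970$.*

**Result 3.** *There is $\delta'>0$ such that, in every stationary state, the component of $\mathbf S$ in each even sector $j\ge2$ is*

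$$
\epsilon D^{-1-j/2}\,r^{(j+2)/3}\Lambda_j(\hat{\mathbf r};E)+O\big(r^{(j+2)/3+\delta'}\big).
$$

*Here $\Lambda_j$ is a universal polynomial of degree $j/2$ in $E$, which vanishes only for $E=0$. Each odd sector is $O(r^{(j+3)/3})$.*

### A. The zero modes

We first locate all complex $z$ in the relevant strips at which $\mathcal N_j(z)$ is singular. The starting point is the identity

$$
\langle\varphi,\mathcal N(z)\varphi\rangle=\sum_\ell N_\ell(z)\|\Pi_\ell\varphi\|^2. \tag{14}
$$

The Beta integral gives $G(x)=\sum_{n\ge0}a_n/(x+n)$, with $a_n=(2/3)_n/[n!\,\Gamma(1/3)]>0$. Put $y_m=m(m+\frac73)$. Partial fractions in (9) then give

$$
g_\ell=\sum_{m=\ell,\ell+2,\dots}\frac{\rho_{\ell m}}{y_m-y},\qquad\rho_{\ell,\ell+2n}=4\big(\ell+2n+\tfrac76\big)\,a_n\,G\big(\ell+n+\tfrac76\big)>0. \tag{15}
$$

Let $h_\ell=(y_\ell-y)g_\ell$, so that $n_\ell=h_\ell+\frac23\ell(\ell-1)g_\ell$.

Suppose $-1\le\operatorname{Re}z\le\ell$ and $z\ne\ell$. Then $\operatorname{Re}y<y_\ell$, so (15) gives, term by term, $\operatorname{Re}g_\ell>0$ and $\operatorname{Re}h_\ell\ge\rho_{\ell\ell}$. The number

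$$
\rho_{\ell\ell}=\frac{4\,\Gamma(\ell+13/6)}{\Gamma(1/3)\,\Gamma(\ell+3/2)}
$$

increases with $\ell$, and $\rho_{22}\simeq3.336>\mu+\frac12$. In this strip we therefore have

$$
\operatorname{Re}N_\ell\ge\operatorname{Re}h_\ell-\mu>\tfrac12\qquad(\ell\ge2). \tag{16}
$$

Write $\tau=\operatorname{Im}z$. For bounded $\operatorname{Re}z$ and $\ell+|\tau|\to\infty$, Stirling's formula gives $n_\ell\sim(\frac53\ell^2+\tau^2)[(\ell^2+\tau^2)/4]^{-1/3}$. With (14) and (8), this yields

$$
\|\mathcal N_j^{-1}\|\le C(j+|\tau|)^{-4/3},\qquad|c_\ell(z)|\le C(\ell+|\tau|)^{-\operatorname{Re}z-3/2} \tag{17}
$$

for large $j+|\tau|$ and large $\ell+|\tau|$, respectively.

*Sectors $j\ge3$.* Let $\ell_j\ge2$ be the smallest even integer not below $j-2$. By (14) and (16), $\|\mathcal N_j^{-1}\|\le2$ for $-1\le\operatorname{Re}z\le\ell_j$, and the singularity at $z=\ell_j$ is removable.

*Sector $j=0$.* For this sector and the next we work in the strip $-1\le\operatorname{Re}z<2$. Write $f^\sharp=\operatorname{Im}f/\operatorname{Im}y$, understood as $df/dy$ on the real axis. By (15), $g_2^\sharp>0$ and $h_2^\sharp<0$. The recurrence of the Gamma function gives

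$$
n_0=(2-y)g_2=h_2-\tfrac{20}3g_2,\qquad n_2=(10-y)g_2=h_2+\tfrac43g_2,
$$

$$
n_4=\frac{(100/3-y)(26/3-y)}{40/3-y}\,g_2 .
$$

Splitting $P=\frac23I+(\frac13I-\hat{\mathbf k}\hat{\mathbf k})$ gives

$$
\mathcal N_0=\tfrac13(2N_0+N_2)=h_2-4g_2-\mu=(\tfrac{14}3-y)g_2-\mu .
$$

Hence $\mathcal N_0^\sharp<0$, and the only zero is the simple one at $z=\frac23$. We set $\kappa=-\mathcal N_0'(\frac23)\simeq3.007$. Also, $\mathcal N_0\to-\infty$ as $z\uparrow2$.

*Sector $j=2$.* We first show that $n_4^\sharp<0$. From (15),

$$
|y_4-y|^2\,n_4^\sharp=\sum_m\rho_{4m}\big(\tfrac{100}3-y_m\big)\frac{|y_4-y|^2}{|y_m-y|^2}.
$$

The term $m=4$ is constant. The others are negative and, over $\operatorname{Re}y\le y_2$, smallest in modulus at $y=y_2$. It is thus enough to check the sign at $z=2$. There, with $\psi$ the digamma function,

$$
n_4'/n_4<-\tfrac{19}{74}+\tfrac12\big[\psi(\tfrac43)-\psi(1)\big]\simeq-0.257+0.223<0 .
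$$

Now let $\varphi\ne0$ be a null vector of $\mathcal N_2(z)$, and put $q_\ell=\|\Pi_\ell\varphi\|^2$. Equation (14) becomes

$$
0=(q_0+q_2)(h_2-\mu)+\tfrac43(q_2-5q_0)\,g_2+q_4N_4 .
$$

By (16), the real part of this equation forces $q_2<5q_0$. With the $q_\ell$ held fixed, the right side then has a strictly negative $\sharp$. Consequently $z$ is real, and the vanishing eigenvalue crosses zero with negative slope.

On the real axis, $\mathcal N_2$ acts on $(\alpha,\beta)$ as a self-adjoint operator. One eigenvalue is always positive, since (14) is positive when $\Pi_0\varphi=0$. The other can cross zero only downwards. So $\det\mathcal N_2$ has at most one zero in the strip, and that zero is simple.

To locate it, note that for (11) we have $\Pi_0\varphi=\frac1{15}(7\beta-2\alpha)b$ and $\Pi_4\varphi=(\beta-\alpha)H$, where

$$
H=(\hat{\mathbf k}\cdot b\hat{\mathbf k})\,\hat{\mathbf k}\hat{\mathbf k}-\tfrac17\big[(\hat{\mathbf k}\cdot b\hat{\mathbf k})I+2\hat{\mathbf k}(b\hat{\mathbf k})+2(b\hat{\mathbf k})\hat{\mathbf k}\big]+\tfrac2{35}b .
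$$

With $\Delta_\ell=N_\ell-N_2$, the matrix acting on $(\alpha,\beta)$ is

$$
\mathcal N_2=\begin{pmatrix}N_2+\frac17\Delta_4&-\frac17\Delta_4\\[2pt]-\frac2{15}\Delta_0-\frac2{35}\Delta_4&N_2+\frac7{15}\Delta_0+\frac2{35}\Delta_4\end{pmatrix}, \tag{18}
$$

and

$$
105\det\mathcal N_2=40N_2^2+44N_0N_2+16N_2N_4+5N_0N_4. \tag{19}
$$

Table I shows that (19) changes sign between $1.34$ and $1.36$. Its unique zero is $\zeta$.

**Table I.** The determinant near its zero.

| $z$ | $N_0$ | $N_2$ | $N_4$ | $105\det\mathcal N_2$ |
|---|---|---|---|---|
| $4/3$ | $-6.986$ | $4.652$ | $15.730$ | $57.1$ |
| $1.34$ | $-7.059$ | $4.646$ | $15.722$ | $34.1$ |
| $1.35$ | $-7.170$ | $4.636$ | $15.709$ | $-0.9$ |
| $1.36$ | $-7.284$ | $4.627$ | $15.697$ | $-36.4$ |

The decisive inequality $\zeta>\frac43$ can also be checked in closed form. At $z=\frac43$ we have $(n_0,n_2,n_4)=\frac19g_2\,(-26,\,46,\,\frac{2176}{19})$, with $g_2\simeq1.45487$. The duplication formula gives

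$$
\mathcal N_2(\tfrac43)=\frac{g_2}9\begin{pmatrix}X+\frac{186}{19}&-\frac{186}{19}\\[2pt]\frac{108}{19}&X-\frac{564}{19}\end{pmatrix},\qquad X=46-\frac{9828}{3025}\,\frac{\Gamma(1/3)^2}{\Gamma(2/3)}\simeq28.781. \tag{20}
$$

The determinant is positive for $X>28.23$. It therefore suffices that $\Gamma(1/3)^2/\Gamma(2/3)\simeq5.300$ be smaller than $5.46$.

This root differs from the value $1.25226$ of [9], as quoted in [12], at which (19) is about $321$. We have not traced the origin of the difference, but two checks support the present calculation.

- The equation $\mathcal N_0=0$ coincides with Eq. (3.5) of [10].
- If the power in (2) is replaced by $2$, then $N_\ell=2\ell(\ell+1)-4-z(z+3)$, and (18) has eigenvalues $12-z(z+3)$ and $4-z(z+3)$. In that limit the pressure parallel-transports $\mathbf v$ on the sphere of directions $\hat{\mathbf k}$. The constants $12$ and $4$ are the values $2[j(j+1)-\sigma^2]$ required for $j=2$ and spins $\sigma=0,2$.

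### B. The small-scale expansion

Let $\hat\Phi(z)=\int_0^\infty k^{z+2}\Phi(k\hat{\mathbf k})\,dk$, and define $\hat F$ likewise. For $-1<\operatorname{Re}z<0$, $\hat\Phi$ is a holomorphic family of measures on the sphere with bounded total variation. Its components therefore satisfy

$$
\|\hat\Phi_j(z)\|_{L^2}\le C(1+j)^{1/2}. \tag{21}
$$

Test (3) against $k^{z-2/3}T(\hat{\mathbf k})$, with $-\frac13<\operatorname{Re}z<0$. Cutoffs at $k=0$ and $k=\infty$ can be removed by (7) and dominated convergence. Using (10), we get

$$
D\,\mathcal N(z)\hat\Phi(z)=\big[B(z-\tfrac23)-2\gamma\big]\hat\Phi(z-\tfrac23)+\hat F(z-\tfrac23). \tag{22}
$$

Each sector of this equation involves finitely many others. It thus continues every $\hat\Phi_j$ to the right in steps of $\frac23$. By Sec. III A, the first three steps give the following.

1. There is no pole for $\operatorname{Re}z<\frac23$.

2. For $\operatorname{Re}z<\frac43$, the only possible pole is at $z=\frac23$, in sector $0$. There, by (6), the integrated trace of the right side of (22) is $2\epsilon$. The principal part is
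$$
\frac{\varphi_0P}{2/3-z},\qquad\varphi_0=\frac{\epsilon}{4\pi\kappa D}.
$$

3. For $\operatorname{Re}z<2$, the only further poles are simple and lie at $\frac43$ and $\zeta$. At $z=\frac43$, sector $0$ has a residue proportional to $\gamma\epsilon/D^2$. Sector $2$ has principal part $\varphi_1/(\frac43-z)$, where
$$
\varphi_1=\frac{\varphi_0}D\,\mathcal N_2(\tfrac43)^{-1}B(\tfrac23)P,\qquad B(z)P=-(3+z)(\hat{\mathbf k}\cdot E\hat{\mathbf k})P-2PEP. \tag{23}
$$
The residue at $\zeta$ lies in the kernel of $\mathcal N_2(\zeta)$. It is therefore of the form (11) with a fixed pair $(\alpha,\beta)$ and some tensor $b$.

By (17), each step preserves (21). This holds uniformly in $j$ on vertical lines that avoid the poles, and for large $|\tau|$ throughout the strips.

The plane-wave expansion and the Mellin transform of the spherical Bessel functions give the sector-$j$ part of $R$ as

$$
R_j(\mathbf r)=\frac1{2\pi i}\int_{\operatorname{Re}z=-1/6}r^z\sum_\ell c_\ell(z)\,\big(\Pi_\ell\hat\Phi_j(z)\big)(\hat{\mathbf r})\,dz. \tag{24}
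$$

The bounds (17) and (21) let us move the contour to $\operatorname{Re}z=x$, for any $x\in(\frac32,2)$. The pole of $c_0$ at $z=0$ gives $R(0)$. The poles at $\frac23$, $\frac43$ and $\zeta$ give the explicit terms of (12). The maps $\Lambda$ and $Z$ are injective because (23) is injective in $E$ and the $c_\ell$ do not vanish at these points.

On $H_j$, the supremum norm is at most $C(1+j)^{1/2}$ times the $L^2$ norm. The remainders of all the sectors together are therefore bounded by

$$
Cr^x\sum_j(1+j)\int_{-\infty}^\infty(1+j+|\tau|)^{-x-3/2}d\tau\le C'r^x,
$$

where convergence follows from $x>\frac32$. This proves (12).

It remains to show that $\epsilon>0$. Let $M(z)=\int k^z\operatorname{tr}\Phi$. By Landau's theorem [14], the Mellin transform of a nonnegative measure is singular at its abscissa of convergence. Hence this integral converges for $0\le z<\frac23$, and its positivity gives $\epsilon\ge0$.

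Suppose $\epsilon=0$. Then the poles at $\frac23$ and $\frac43$ are absent, so the integral converges for $0\le z<2$. As $z\uparrow2$, sector $0$ of the right side of (22) stays bounded, while $\mathcal N_0\to-\infty$. Thus $M(z)\to0$, and Fatou's lemma gives $\Phi=0$.

### C. The mixed structure function

Equation (23) has the tensor form proposed in [6]. From (20), its two coefficients in the basis (11), with $b=E$, are

$$
\varphi_1=-\frac{\varphi_0}D\,\frac9{g_2(4/3)}\,(0.7818,\ 2.7058). \tag{25}
$$

At $\hat{\mathbf r}=\mathbf e_3$, the $(1,2)$ component of $\sum_\ell c_\ell(z)\Pi_\ell\varphi$ equals $c_0(z)\,b_{12}\,\Omega(\alpha,\beta;z)$, where

$$
\Omega=u_0+\frac z{3+z}(\beta-u_0-u_4)-\frac{z(2-z)}{(3+z)(5+z)}\,u_4,
$$

$$
u_0=\frac{7\beta-2\alpha}{15},\qquad u_4=\frac{2(\beta-\alpha)}{35}.
$$

The pair in (25) gives $\Omega\simeq1.5972$, and $c_0(\frac43)\simeq-8.2043$. The isotropic terms do not contribute to this component. We obtain (13) with

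$$
K=\frac{9\,|c_0(4/3)|\,\Omega}{4\pi\kappa\,g_2(4/3)}\simeq2.145 .
$$

This completes the proof of Result 1.

For Result 2, take the integrated trace of (22) at a real $z\in[0,\frac23)$, and put $s=z-\frac23$. The shear term is at most $(2+|s|)\|E\|M(s)$ in modulus, so the drag dominates it. Hence

$$
D\,\mathcal N_0(z)M(z)\le\int k^s\operatorname{tr}F,\qquad\text{so that}\qquad M(z)=O(k_f^{z-2/3}).
$$

The case $z=0$ gives $2\epsilon=\int\operatorname{tr}F+o(1)$. The case $z=\delta$, inserted in (22) at $\frac23+\delta$, gives, sector by sector,

$$
\hat\Phi(\tfrac23+\delta)=k_f^\delta\left[\frac{\epsilon\,P}{4\pi D\,\mathcal N_0(2/3+\delta)}+o(1)\right].
$$

Since $\hat F$ is isotropic, this determines the residue of $\hat\Phi_2$ at $\zeta$ through (22). Let $W(z)$ be $\Omega$ evaluated on the pair $\operatorname{adj}\mathcal N_2(z)\,(z+\frac73,\,2)^T$. Comparing the residues at $\zeta$ and $\frac43$ yields

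$$
\lambda_0=\frac{c_0(\zeta)}{c_0(4/3)}\cdot\frac{W(\zeta)}{W(4/3)}\cdot\frac{\det\mathcal N_2(4/3)}{-\delta\,(\det\mathcal N_2)'(\zeta)}\cdot\frac{-\kappa\delta}{\mathcal N_0(2/3+\delta)} .
$$

The four factors are approximately $0.998$, $0.992$, $0.988$ and $0.992$, which proves Result 2. In particular, the zero mode is present and its amplitude does depend on the forcing.

When $\lambda>0$, write $\lambda=L_*^{-\delta}$. In the regime of Result 2, $L_*\simeq6.4/k_f$, close to the forcing wavelength. The two explicit terms of (13) then have local slope

$$
\xi_{\rm eff}(r)=\frac43-\frac\delta{(L_*/r)^\delta-1}\approx\frac43-\frac1{\ln(L_*/r)}. \tag{26}
$$

For $L_*/r=10^2$, $10^3$ and $10^4$, the exact expression equals $1.12$, $1.20$ and $1.23$. Both true exponents are at least $\frac43$, yet the apparent exponent stays well below $\frac43$ over many decades.

### D. The higher sectors

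By Sec. III A and (17), we can choose $0<\delta'<\delta$ such that $\mathcal N_3^{-1}$ and $\mathcal N_4^{-1}$ are holomorphic for $-1\le\operatorname{Re}z\le2+\delta'$. Put $z_n=\frac23(n+1)$. For $n\ge2$ and $j\ge2n-1$ we have $z_n\le\ell_j$. Equality holds only for $n=2$ and $j=3,4$; otherwise the gap is at least $\frac43$.

Induction on $n\ge1$ in (22) now continues each sector $j\ge2n-1$ to $\operatorname{Re}z\le z_n+\delta'$. The only possible poles are simple ones at $z_n$, in sectors $2n-1$ and $2n$. In sector $2n$ the principal part is $\varphi_n/(z_n-z)$, where, for $n\ge2$,

$$
\varphi_n=D^{-1}\mathcal N_{2n}(z_n)^{-1}\big[B(z_{n-1})\varphi_{n-1}\big]_{j=2n}. \tag{27}
$$

Neither $F$ nor $\gamma$ enters this recursion.

In (24), the only pole of a factor $c_\ell$ that we meet for $j\ge3$ is that of $c_2$ at $z=2$, for $j=3,4$. For real $z<2$, (14) and (16) give $N_2\|\Pi_2\mathcal N_j^{-1}f\|^2\le2\|f\|^2$. Since $N_2\to+\infty$, the holomorphic operator $\Pi_2\mathcal N_j^{-1}$ vanishes at $z=2$ and cancels that pole. Shifting the contour gives the expansions of Result 3. It remains to prove that $\varphi_n\ne0$ when $E\ne0$.

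The field $\varphi_n$ is a rotation-covariant homogeneous polynomial of degree $n$ in $A$. Such polynomials contain the representation $j=2n$ exactly once, as the harmonic part of $(\mathbf k\cdot E\mathbf k)^n$. That part is nonzero for $E\neq0$, because the irreducible polynomial $k^2$ does not divide $\mathbf k\cdot E\mathbf k$. By Schur's lemma it is enough to test a single complex matrix.

Take $A=\mathbf e\mathbf e$, with $\mathbf e=\mathbf e_1+i\mathbf e_2$. Put $s=\mathbf e\cdot\hat{\mathbf k}$ and $\mathbf e_\perp=P\mathbf e$. For even $j\ge2$, the highest-weight fields of $H_j$ are

$$
\alpha s^jP+\beta s^{j-2}\mathbf e_\perp\mathbf e_\perp .
$$

Direct differentiation in (5) shows that $B(z)$ maps them to those of $H_{j+2}$ by

$$
(\alpha,\beta)\longmapsto-\big((3+z+j)\alpha,\ \ 2\alpha+(1+z+j)\beta\big).
$$

This map is invertible for $z>0$. The operator $\mathcal N_{2n}(z_n)^{-1}$ is also invertible, except when $n=2$.

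For $n=2$, let $f=B(\frac43)\varphi_1$. By (25), $f$ has $\alpha\ne0$, so it is not a multiple of $s^2\mathbf e_\perp\mathbf e_\perp$. Choose a highest-weight field $T\in H_4$ orthogonal to $s^2\mathbf e_\perp\mathbf e_\perp$, with $\langle T,f\rangle\ne0$. The projection $\Pi_2T$ is a multiple of $s^2\mathbf e\mathbf e$, so this orthogonality forces $\Pi_2T=0$. Therefore

$$
\langle T,f\rangle=\sum_{\ell=4,6}N_\ell(2)\,\big\langle\Pi_\ell T,\ \Pi_\ell\,\mathcal N_4^{-1}(2)f\big\rangle .
$$

Thus $\varphi_2$ has a nonzero component with $\ell=4$ or $6$, and all subsequent $\varphi_n$ are nonzero. The relevant factors $c_\ell(z_n)$ do not vanish, so $\Lambda_{2n}\ne0$. This proves Result 3.

## IV. Concluding Remarks

We have determined the small-scale second-order statistics of the linear pressure model under a uniform mean velocity gradient of any intensity. Among strained flows, universality is stronger than the exponent-only scenario of [2]. The leading term in every even sector has a universal exponent and a prefactor fixed by the energy flux and the mean strain.

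This universality does not extend to flows without mean strain, where those terms vanish and every even anisotropic sector decays faster. Exponents measured in flows made anisotropic by forcing alone therefore need not match those of shear flows.

In the model, neglecting the higher sectors is justified: together they contribute $O(r^{2-\eta})$. The main obstacle to measuring $\xi_2(2)$ lies inside the $j=2$ sector. The zero mode decays almost as slowly as the shear response, so a single-power fit can return a nearly flow-independent value close to $1.2$, although no such exponent exists.

Our results do not cover orders four and six, walls, or the nonlinear equations. The closeness of (26) to the measured values suggests a mechanism for real turbulence but does not establish one. It can be tested: if the mechanism operates, $S_{12}/r^{4/3}$ should grow almost linearly in $\ln(1/r)$ across the inertial range.

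## References

[1] I. Arad, V. S. L'vov and I. Procaccia, Phys. Rev. E **59**, 6753 (1999).

[2] B. Jacob, L. Biferale, G. Iuso and C. M. Casciola, "Anisotropic fluctuations in turbulent sheared flows", arXiv:nlin/0402054 (2004).

[3] B. Jacob, C. M. Casciola, A. Talamelli and P. H. Alfredsson, Phys. Fluids **20**, 045101 (2008).

[4] K. P. Iyer, F. Bonaccorso, L. Biferale and F. Toschi, Phys. Rev. Fluids **2**, 052602 (2017); arXiv:1707.00778.

[5] J. L. Lumley, Phys. Fluids **10**, 855 (1967).

[6] T. Ishihara, K. Yoshida and Y. Kaneda, Phys. Rev. Lett. **88**, 154501 (2002).

[7] K. Yoshida, T. Ishihara and Y. Kaneda, Phys. Fluids **15**, 2385 (2003).

[8] L. Biferale, I. Daumont, A. Lanotte and F. Toschi, Phys. Rev. E **66**, 056306 (2002).

[9] I. Arad and I. Procaccia, Phys. Rev. E **63**, 056302 (2001); arXiv:nlin/0011026.

[10] L. Ts. Adzhemyan, N. V. Antonov and A. V. Runov, Phys. Rev. E **64**, 046310 (2001). Equation numbers refer to arXiv:nlin/0104012.

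[11] H. Arponen, Phys. Rev. E **79**, 056303 (2009); arXiv:0811.0510.

[12] V. S. L'vov, I. Procaccia and V. Tiberkevich, Phys. Rev. E **67**, 026312 (2003); arXiv:nlin/0207011.

[13] A. Celani, M. Cencini, M. Vergassola, E. Villermaux and D. Vincenzi, J. Fluid Mech. **523**, 99 (2005); arXiv:nlin/0410007.

[14] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Chap. II, §5.
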